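\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short proof of the bounds on defective acyclic colorings\\ of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns 2CC transversals, the edge sets that meet all 2-colored cycles of a properly colored graph. Lo, Seamone and Zhu proved that an $n$-vertex planar graph properly colored with exactly $k$ colors has a minimum 2CC transversal that is a forest with at most $n-k$ edges, and that for $n\ge5$ some 4-coloring needs at most $n-5$ edges. We give a short proof of these results. The bound $n-k$ comes from one induction with two cases, the bound $n-5$ from a greedy construction, and the forest from the matroid partition theorem. The forest can moreover be chosen to separate any prescribed vertices of distinct colors. We also show that deleting $n-3$ edges suffices to make a planar graph acyclically 3-colorable, which is best possible.
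\end{abstract}

\section{Introduction}\label{sec:intro}

A proper coloring of a graph is \emph{acyclic} if every cycle receives at least three colors. Gr\"unbaum~\cite{Gr} conjectured that planar graphs can be colored acyclically with five colors, and Borodin~\cite{Bo} proved it. With fewer colors, 2-colored cycles may be unavoidable. Lo, Seamone and Zhu~\cite{LSZ} measured this defect by the following parameters.

\begin{definition}
Let $\varphi$ be a proper coloring of a graph $G$. A set $E'\subseteq E(G)$ is a \emph{2CC transversal} if $\varphi$ is an acyclic coloring of $G-E'$. The least size of such a set is denoted by $m(G,\varphi)$.
\end{definition}

\begin{definition}
For a $k$-colorable graph $G$, let $m_k(G)$ be the minimum of $m(G,\varphi)$ over its proper $k$-colorings $\varphi$. For any graph $G$, let $m'_k(G)$ be the least number of edges whose deletion leaves an acyclically $k$-colorable graph.
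\end{definition}

Let $G$ be a planar graph on $n$ vertices, and let $\varphi$ be a proper coloring of $G$ with exactly $k$ colors. The main theorem of~\cite{LSZ} (Theorems~9 and~14 there) states that $m(G,\varphi)\le n-k$, and that some minimum 2CC transversal is a forest containing no path between two vertices of a prescribed clique of size at most three. The bound improves to $n-5$ if $G$ is a 4-connected triangulation, $k=4$ and $n\ge5$. The consequences are the sharp bounds $m_3(G)\le n-3$ for 3-colorable $G$ with $n\ge3$, and $m_4(G)\le n-5$ for $n\ge5$. The original proof has three main inductions, each with its own case analysis. The first gives both numerical bounds for triangulations, the second constructs the forest, and the third passes to all planar graphs.

We prove all of these statements with a single induction, which treats only the bound $n-k$ for triangulations. In Section~\ref{sec:m} we carry it out, and we reach all planar graphs by inserting vertices of new colors, which leaves $n-k$ unchanged. The bound $n-5$, the longest part of the first induction in~\cite{LSZ}, is proved directly by growing an acyclically colored subgraph from a wheel. In Section~\ref{sec:forest} we show that the forest requires no further use of planarity: the bound $n-k$, applied to subgraphs, verifies the hypothesis of the matroid partition theorem. This also allows the clique to be replaced by any set of vertices with distinct colors. Section~\ref{sec:mprime} is independent of the main proof. There we improve the bound $m'_3(G)\le(13n-42)/10$ of~\cite{LSZ} to $n-3$. We do not revisit their bound on $m'_4(G)$, whose proof is already short.

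Several ingredients come from earlier work. The reductions in our induction (splitting at a separating triangle, deleting a vertex, contracting a path of length two) are those of~\cite{LSZ}, as are formula~\eqref{eq:m} below and the extremal examples. For 3-colorable triangulations, reductions of this kind go back to Batagelj~\cite{Ba}; see also~\cite{CJMN}. Lo, Seamone and Zhu also noticed that the acyclically colored edge sets form a matroid, and used this to shrink a forest they had already constructed. Schreib~\cite{Sch} recently combined a counting inequality for 4-colored planar graphs with matroid partition to settle a different problem, on generalized total colorings. Coloring a triangulation along a vertex ordering is the approach of Mondal, Nishat, Rahman and Whitesides~\cite{MNRW} to acyclic colorings of subdivisions.

Graphs are finite and simple unless stated otherwise, and subgraphs inherit the coloring. We write $N(v)$ for the neighborhood of $v$, $N[v]$ for $N(v)\cup\{v\}$, and $G_{ij}$ for the subgraph induced by the colors $i$ and $j$. In a plane triangulation on at least four vertices, the neighbors of $v$ in their cyclic order form a cycle, the \emph{link} of $v$. If there is no separating triangle, then every triangle bounds a face and every link is an induced cycle.

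\section{Upper bounds for $m(G,\varphi)$}\label{sec:m}

Let $\varphi$ be a proper coloring of a graph $G$. The graphs $G_{ij}$ partition $E(G)$, and a minimum 2CC transversal leaves a maximal forest in each of them. Writing $c$ for the number of components, we get
\begin{equation}\label{eq:m}
m(G,\varphi)=\sum_{i<j}\bigl(|E(G_{ij})|-|V(G_{ij})|+c(G_{ij})\bigr).
\end{equation}
When the coloring is understood we write $m(G)$, and we define the \emph{slack}
\[
s(G):=|V(G)|-|\varphi(V(G))|-m(G).
\]
Deleting an edge lowers $m$ by $0$ or $1$. In particular, adding edges never increases the slack.

A vertex set is \emph{rainbow} if its vertices have distinct colors, and \emph{almost rainbow} if it becomes rainbow after the removal of at most one vertex. A vertex lies on no 2-colored cycle if its neighborhood is rainbow, or if no other vertex has its color. For distinct vertices $x,y$ of the same color, let $G/xy$ be the properly colored graph obtained by identifying them and merging parallel edges.

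\begin{lemma}\label{lem:slack}
Let $G$ be a properly colored graph, not necessarily planar.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If $N(v)$ is almost rainbow, then $s(G)\ge s(G-v)$.
\item If $x\ne y$ have the same color and $N(x)\cap N(y)$ is almost rainbow, then $s(G)\ge s(G/xy)$.
\item If $G=G^1\cup G^2$ and $G^1\cap G^2$ is a triangle, then $m(G)=m(G^1)+m(G^2)$ and $s(G)\ge s(G^1)+s(G^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If no other vertex has the color of $v$, then deleting $v$ removes one vertex, one color and no 2-colored cycle, so the slack is unchanged. Otherwise it removes one vertex and no color. Deleting at most one edge at $v$ makes $N(v)$ rainbow, so $m(G)\le m(G-v)+1$.

(b) The identification removes one vertex and no color, so we need $m(G)\le m(G/xy)+1$. Delete at most one edge from $x$ to a common neighbor so that $N(x)\cap N(y)$ becomes rainbow. This lowers $m$ by at most one and does not change $G/xy$. Now consider a graph $G_{ij}$ containing $x$ and $y$, in which they have at most one common neighbor. Under the identification it loses one vertex. It also loses one edge and no component if there is a common neighbor, and no edge and at most one component if there is none. Hence no term of~\eqref{eq:m} decreases.

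(c) The intersection of $G^1_{ij}$ and $G^2_{ij}$ is empty, a vertex or an edge, and in each case the corresponding term of~\eqref{eq:m} is additive. The inequality follows because $G^1$ and $G^2$ share exactly three vertices and at least three colors.
\end{proof}

\begin{theorem}\label{thm:tri}
Every properly colored plane triangulation $G$ satisfies $s(G)\ge0$.
\end{theorem}
\begin{proof}
We use induction on $n:=|V(G)|$. A triangle has slack $0$, so let $n\ge4$. By Lemma~\ref{lem:slack}(c) we may assume that $G$ has no separating triangle. Let $v$ be a vertex of minimum degree $d\in\{3,4,5\}$, with link $v_1\dots v_dv_1$.

\smallskip
\textbf{Case 1:} $N(v)$ is almost rainbow.

Some color occurs exactly once on the link, say at $v_1$. Joining $v_1$ to $v_3,\dots,v_{d-1}$ turns $G-v$ into a properly colored triangulation $G'$. By Lemma~\ref{lem:slack}(a) and induction, $s(G)\ge s(G-v)\ge s(G')\ge0$.

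\smallskip
\textbf{Case 2:} $N(v)$ is not almost rainbow.

No color occurs three times on a cycle of length at most five, so two colors occur twice each. We may therefore assume that $v_1,v_2,v_3,v_4$ have colors $1,2,1,2$.

Suppose that $v_1,v_3$ have a common neighbor $x\notin N[v]$ and that $v_2,v_4$ have a common neighbor $y\notin N[v]$. The cycle $vv_1xv_3v$ separates $v_2$ from $v_4$, so $x=y$. Since all triangles bound faces, this cycle is the link of $v_2$, and so $d=4$ by the choice of $v$. Then $N[v]\cup\{x\}$ spans an octahedron whose triangles all bound faces, so $G$ is this octahedron. Each of its color classes has one or two vertices. If $p\le3$ classes have two, then $s(G)=p-\binom p2\ge0$.

By symmetry, we may now assume that $v_1,v_3$ have no common neighbor outside $N[v]$. Then $N(v_1)\cap N(v_3)\subseteq\{v,v_2,v_4\}$ is almost rainbow. So is the neighborhood of $v$ in $G/v_1v_3$, where only $v_2$ and $v_4$ share a color. Lemma~\ref{lem:slack}(b) and~(a) give $s(G)\ge s(G')$ for $G':=(G/v_1v_3)-v$. The graph $G'$ is planar, since it arises from $G$ by contracting the path $v_1vv_3$. It has two vertices and six edges fewer than $G$: we lose the $d$ edges at $v$, one merged edge at $v_2$, and one at $v_4$ exactly when $d=4$. Thus $G'$ is a triangulation, and $s(G')\ge0$ by induction.
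\end{proof}

\begin{corollary}\label{cor:planar}
If $\varphi$ is a proper coloring of an $n$-vertex planar graph $G$ with exactly $k$ colors, then $m(G,\varphi)\le n-k$.
\end{corollary}
\begin{proof}
For $n\le3$ there is no 2-colored cycle. For $n\ge4$, add edges to obtain a plane triangulation, ignoring the colors. As long as some edge $xy$ has ends of the same color, let $xya$ and $xyb$ be its two faces, and replace $xy$ by a new vertex adjacent to $x,a,y,b$. Give this vertex a color that has not been used. The process ends with a properly colored triangulation that contains $G$ and has $n+t$ vertices and $k+t$ colors for some $t$. Apply Theorem~\ref{thm:tri} to it.
\end{proof}

The stronger bound for 4-connected triangulations needs no induction.

\begin{theorem}\label{thm:wheel}
Let $G$ be a plane triangulation on $n\ge5$ vertices with no separating triangle. If a proper coloring $\varphi$ of $G$ uses at least four colors, then $m(G,\varphi)\le n-5$.
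\end{theorem}
\begin{proof}
Call a vertex \emph{rich} if at least three colors occur on its link. We first find two nonadjacent rich vertices. The faces do not all carry the same three colors, so two faces with a common edge carry different triples, and an end $u$ of that edge is rich. Its link $u_1\dots u_du_1$ is an induced cycle with $d\ge4$. Call $u_i$ a \emph{turn} if $\varphi(u_{i-1})\ne\varphi(u_{i+1})$, with indices modulo $d$. A turn is rich, being adjacent to $u_{i-1}$, $u$ and $u_{i+1}$. If the turns were pairwise adjacent, we could assume that they all lie in $\{u_1,u_d\}$. Two colors would then alternate along the path $u_1\dots u_d$, although $u$ is rich. Hence there are two nonadjacent turns $y$ and $z$.

We now grow a subgraph $H$ of $G-z$ that has $2|V(H)|-2$ edges and no 2-colored cycle. Start with the wheel formed by $y$ and its link. The rim is not 2-colored because $y$ is rich, and every other cycle passes through $y$, whose color occurs only once in the wheel.

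The faces not incident with $z$ triangulate a disk that contains this wheel and all vertices of $G-z$. As long as $H$ misses a vertex of $G-z$, walk through these faces, across common edges, from a face at $y$ until a face with a vertex $x\notin V(H)$ is first reached. Its other two vertices $a,b$ belong to $H$ and have different colors. Adding $x$ with the edges $xa$ and $xb$ therefore creates no 2-colored cycle.

When $H$ spans $G-z$, it has $2n-4$ edges. Add $z$ with edges to three neighbors of different colors. The result has $2n-1$ edges and no 2-colored cycle, so $m(G,\varphi)\le(3n-6)-(2n-1)=n-5$.
\end{proof}

\section{Acyclic 2CC transversals and upper bounds for $m_k(G)$}\label{sec:forest}

\begin{definition}
For $U\subseteq V(G)$, a set of edges of $G$ is \emph{$U$-acyclic} if it forms a forest in which each component contains at most one vertex of $U$.
\end{definition}

We use the matroid partition theorem of Edmonds and Fulkerson~\cite{EF} in the following form. Let $M_1,M_2$ be matroids on a finite set $E$, with rank functions $r_1,r_2$. Then $E$ is the union of an independent set of $M_1$ and an independent set of $M_2$ if and only if
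\begin{equation}\label{eq:EF}
|X|\le r_1(X)+r_2(X)\qquad\text{for every }X\subseteq E.
\end{equation}

Since cliques are rainbow, the next theorem contains \cite[Theorem~14]{LSZ}.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a proper coloring of an $n$-vertex planar graph $G$ with exactly $k$ colors, and let $U\subseteq V(G)$ be rainbow. Then $G$ has a $U$-acyclic 2CC transversal of size $m(G,\varphi)\le n-k$.
\end{theorem}
\begin{proof}
Let $M_1$ be the direct sum of the cycle matroids of the graphs $G_{ij}$. Its independent sets are the edge sets with no 2-colored cycle. Let $M_2$ be the cycle matroid of the multigraph obtained from $G$ by identifying all vertices of $U$. Its independent sets are the $U$-acyclic sets.

Let $X\subseteq E(G)$, and let $H$ range over the components of $(V(G),X)$. In each $H$, choose one root of each color occurring in $H$, in such a way that all vertices of $U\cap V(H)$ are roots. As $H$ is connected, it has a spanning forest with exactly one root in each tree. This forest has $|V(H)|-|\varphi(V(H))|$ edges, and the union of these forests is a $U$-acyclic subset of $X$. By Corollary~\ref{cor:planar},
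\[
r_2(X)\ \ge\ \sum_H\bigl(|V(H)|-|\varphi(V(H))|\bigr)\ \ge\ \sum_H m(H)\ =\ |X|-r_1(X).
\]
So~\eqref{eq:EF} holds, and $E(G)=I_1\cup I_2$ with $I_1$ independent in $M_1$ and $I_2$ independent in $M_2$. Extend $I_1$ to a basis $B$ of $M_1$. Then $E(G)\setminus B$ is a minimum 2CC transversal, and it is $U$-acyclic because it lies in $I_2$. Its size is at most $n-k$ by Corollary~\ref{cor:planar}.
\end{proof}

\begin{corollary}\label{cor:mk}
An $n$-vertex planar graph $G$ satisfies $m_3(G)\le n-3$ if it is 3-colorable and $n\ge3$, and it satisfies $m_4(G)\le n-5$ if $n\ge5$. Both minima are attained by transversals that are forests.
\end{corollary}
\begin{proof}
A $k$-colorable graph with at least $k$ vertices has a proper coloring with exactly $k$ colors. Hence the first bound follows from Corollary~\ref{cor:planar}.

For the second, we may assume that $G$ is a triangulation, and we use the fact that planar graphs are 4-colorable~\cite{AH}. If $G$ has no separating triangle, apply Theorem~\ref{thm:wheel} to a coloring with exactly four colors. Otherwise a triangle splits $G$ into triangulations of orders $n_1,n_2\ge4$ with $n_1+n_2=n+3$. Color each with exactly the colors $1,2,3,4$, permuting the colors of one so that they agree on the triangle. Lemma~\ref{lem:slack}(c) and Theorem~\ref{thm:tri} give $m_4(G)\le(n_1-4)+(n_2-4)=n-5$.

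The last assertion is Theorem~\ref{thm:main} applied to an optimal coloring.
\end{proof}

For completeness, we verify that the bounds are sharp, using the examples of~\cite{LSZ}.

\begin{theorem}\label{thm:sharp}
For $n\ge6$, let $B_n$ be the 4-connected triangulation consisting of a cycle of length $n-2$ and two nonadjacent apexes joined to all its vertices. Then $m_3(B_n)=n-3$ for even $n$, and $m_4(B_n)=n-5$ for odd $n$.
\end{theorem}
\begin{proof}
Only the lower bounds remain. For even $n$ the graph is 3-colorable, and for any proper 3-coloring~\eqref{eq:m} gives $m(B_n)\ge(3n-6)-2n+3=n-3$. For odd $n$, a proper 4-coloring uses three colors on the cycle, say $n_1$, $n_2$ and $n_3$ times, and the fourth on both apexes. The three 2-colored subgraphs $K_{2,n_i}$ contribute $\sum_i(n_i-1)=n-5$ to~\eqref{eq:m}.
\end{proof}

\section{An upper bound for $m'_3(G)$}\label{sec:mprime}

A greedy construction like the one in Theorem~\ref{thm:wheel} also works when the coloring is ours to choose. We use the canonical ordering of de Fraysseix, Pach and Pollack~\cite{FPP}. They showed that the vertices of a plane triangulation can be listed as $v_1,\dots,v_n$ so that for each $t\ge3$ the graph induced by $v_1,\dots,v_t$ is bounded by a cycle $C_t$, with the following property. For $t\ge4$, the earlier neighbors of $v_t$ form a subpath $w_1\dots w_d$ of $C_{t-1}$ with $d\ge2$, and $C_t$ arises by replacing this subpath with $w_1v_tw_d$.

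\begin{theorem}
Every planar graph $G$ on $n\ge3$ vertices satisfies $m'_3(G)\le n-3$, with equality if $G$ is a triangulation.
\end{theorem}
\begin{proof}
We may assume that $G$ is a triangulation. We 3-color its vertices in canonical order so that every $C_t$ is properly colored, and we select edges to keep. Give the triangle $C_3$ three colors and keep its edges. For $t\ge4$, put $w:=w_d$ if $w_1$ and $w_d$ have different colors, and $w:=w_2$ otherwise. In both cases $w_1$ and $w$ have different colors. Give $v_t$ the third color and keep the edges $v_tw_1$ and $v_tw$. The color of $v_t$ differs from those of $w_1$ and $w_d$, so $C_t$ is properly colored.

The $2n-3$ kept edges form a properly colored graph. The last vertex of any cycle in it has two differently colored neighbors on that cycle, so the coloring is acyclic. Thus $m'_3(G)\le(3n-6)-(2n-3)=n-3$. Conversely, by~\eqref{eq:m} an acyclically 3-colored graph on $n\ge3$ vertices has at most $2n-3$ edges, which gives equality for triangulations.
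\end{proof}

\end{document}
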